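\documentclass[aps,prl,onecolumn,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Power-law rotation of defect strings in two-dimensional crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A string of $N$ vacancies in a two-dimensional crystal ends on two dislocations, glides along one lattice direction, and occasionally rotates into another. The rotation rate has been reported to fall exponentially with $N$. We show that in the elastic theory of gliding dislocations it falls as $N^{-K/8\pi}$, where $K$ is the reduced Young's modulus. The string rotates by splitting one of its ends, and we obtain the free energy of the resulting three-dislocation states in closed form. This landscape connects the known double wells of the three string orientations through saddle points that we find exactly. For a lattice model with general core rules we prove the power law, including its amplitude, for all $K>16\pi$, and show that the orientation becomes a three-state Markov process. For the colloidal crystal in which the strings were observed the exponent is $8.0$, with no adjustable parameter, and is compatible with the published fit for short strings.
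\end{abstract}

\maketitle

Point defects in a triangular crystal behave as small groups of dislocations and move by glide \cite{PERTSINIDIS,JAIN}. A single vacancy changes its glide direction by passing through states with three or four dislocations \cite{LIBAL}, and the kinetics of such states has been measured in detail \cite{KINETICS}. Several vacancies condense into a string that ends on two dislocations with opposite Burgers vectors \cite{SOFTMATTER}. Lechner, Polster, Maret, Keim and Dellago observed these strings in a colloidal monolayer \cite{STRINGS}. They found that the ends interact through the double well of linear elasticity, and that long periods of glide alternate with rare rotations. They attributed a rotation to the simultaneous slip of two rows of $N$ particles and fitted their simulated rates to $k_{\rm rot}\propto e^{-1.13N}/N$. To our knowledge this remains the only description of the dependence on $N$. It leaves the activation energy as a fit parameter, unrelated to the elasticity that explains the double well.

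In this Letter we derive the rotations and the double well from one free energy, and find that the exponential law does not hold for long strings. Two rows need not slip simultaneously, because a dislocation can carry the slip along them and leave perfect crystal behind \cite{TAYLOR}. A related process has been invoked for the change of Burgers vector of prismatic loops in iron \cite{ARAKAWA}. The new results are the exact landscape, its optimal barrier, and the rate law that follows. All proofs are given in the Supplementary Material.

We measure lengths in lattice spacings and write $\beta=1/k_BT$. A neutral set of $n$ dislocations with unit Burgers vectors ${\bf b}_i$ and core energy $E_c$ has the free energy \cite{KTHNY}
\begin{equation}
\label{eq:energy}
\beta F=n\beta E_c-2\kappa\sum_{i<j}\left[({\bf b}_i\cdot{\bf b}_j)\ln r_{ij}-\frac{({\bf b}_i\cdot{\bf r}_{ij})({\bf b}_j\cdot{\bf r}_{ij})}{r_{ij}^2}\right],\qquad \kappa=\frac{K}{8\pi}.
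\end{equation}
Glide and reactions conserve the missing area $\sum_i{\bf r}_i\times{\bf b}_i=\sqrt3N/2$ \cite{GLIDE}. Interstitial strings follow by reversing all Burgers vectors. For two dislocations offset by $s$ along the glide direction, Eq.~(\ref{eq:energy}) is the double well of Ref.~\cite{STRINGS},
\begin{equation}
\label{eq:well}
\beta F=\beta F_{\min}+\kappa u(x),\qquad u(x)=\frac{1-x^2}{1+x^2}+\ln\frac{1+x^2}{2},\qquad x=\frac{2s}{\sqrt3N},
\end{equation}
with $\beta F_{\min}=2\beta E_c+\kappa[2\ln N+\ln(3/2)-1]$.

When one end splits, the three Burgers vectors make angles of $2\pi/3$, and their glide lines bound an equilateral triangle of side $N$. Let $N\xi_j$, $j=0,1,2$, be the displacement of dislocation $j$ from the midpoint of its side. With $\omega=e^{2\pi i/3}$, define
\begin{equation}
\label{eq:coords}
x=\frac{2}{\sqrt3}\sum_j\xi_j,\qquad Z=1+ix,\qquad W=\frac{2i}{\sqrt3}\sum_j\omega^{-j}\xi_j .
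\end{equation}
The free energy is then
\begin{equation}
\label{eq:landscape}
\beta F=3\beta E_c+\kappa\left[3\ln\frac N2-\frac32+V\right],\qquad
V=\ln|Z^3-W^3|+3\left(|Z|^2-|W|^2\right){\rm Re}\,\frac{Z}{Z^3-W^3}.
\end{equation}
On each of the three lines $L_k=\{W=\omega^{-k}Z\}$ two dislocations meet at a corner of the triangle and merge. These lines are the three orientations of the ordinary string, and on them $x$ is the coordinate of Eq.~(\ref{eq:well}). A rotation is a passage from one line to another.

The lowest passage can be found exactly. Put $c=2^{1/3}$. Every path between two lines reaches $V\ge V_*=\ln3+1-c^2\approx0.511$, and this bound is attained at the three saddle points $x=0$, $W^3=-2$. There one dislocation sits at the midpoint of its side, while the other two lie a distance $(c-1)N/2\approx0.13N$ beyond the corners of that side. Measured from the bottom of the double well, the barrier is
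\begin{equation}
\label{eq:barrier}
\beta\Delta F=\beta E_c+\kappa\ln\frac{N}{N_0},\qquad N_0=4\exp\left(2^{2/3}-\tfrac12\right)\approx11.87 .
\end{equation}
Even the straight slip between two of the rotation points of Ref.~\cite{STRINGS} has a logarithmic barrier. It reaches $V=\ln2$ and so exceeds the optimum by only $0.18\,\kappa\,k_BT$. We also show that no pathway with a bounded number of dislocations has a barrier below $\kappa\ln N-{\rm const}$.

The barrier does not by itself fix the exponent of the rate, since entropy and diffusion times also contribute powers of $N$. We therefore study a Markov chain in which two or three dislocations hop along lattice rows with diffusion constant $D$ and obey detailed balance. When the dislocations are close, the weights and rates may differ from their elastic values by arbitrary bounded factors. For every $K>16\pi$ we prove that, as $N\to\infty$,
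\begin{equation}
\label{eq:rate}
k_{\rm rot}=[1+o(1)]\;\chi\,D\,A(\kappa)\,e^{-\beta E_c}\left(\frac{N_0}{N}\right)^{K/8\pi}.
\end{equation}
Here $\chi$ is the fraction of time spent with exactly two dislocations. It stays bounded away from zero, and it is the only place where the core rules enter. The amplitude is a universal positive function,
\begin{equation}
\label{eq:amplitude}
A(\kappa)=\frac{4\,C(\kappa)}{\sqrt3\int e^{-\kappa u(x)}dx},\qquad
C(\kappa)=\inf_f\int|\nabla f|^2e^{-\kappa(V-V_*)}\,d^3\xi ,
\end{equation}
where $f=1$ on $L_0$ and $f=0$ on $L_1$ and $L_2$. For stiff crystals $A$ tends to a constant, $A(\infty)\approx0.868$, given in closed form in Eq.~(\ref{eq:Ainf}). On the time scale $1/k_{\rm rot}$ the orientation converges to a Markov process that jumps to each of the other two directions at rate $k_{\rm rot}/2$.

The condition $K>16\pi$ is the Kosterlitz-Thouless-Halperin-Nelson-Young criterion for the stability of the crystal \cite{KTHNY}. It appears here for two reasons. The weight of widely split strings relative to intact ones scales as $N^{2-\kappa}$, and so does the ratio of the internal relaxation time $N^2/D$ to the rotation time. Long strings therefore alternate between glide and rare rotations throughout the solid phase. At the stability limit the exponent reaches $2$ and the two time scales merge.

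The crystal of Ref.~\cite{STRINGS} has $K=201.3$, so $\kappa=8.0$. Between $N=4$ and $N=9$, the shortest and longest double-well strings in Fig.~3 of that work, the fitted exponential law drops by a factor of $640$. The power law drops by a factor of $660$. Such close agreement is partly accidental: we compare with the fitted curve, whose local exponent $1+1.13N$ depends on the window, and these strings are short. It does show that the fit cannot exclude Eq.~(\ref{eq:rate}). Longer strings separate the two laws clearly. From $N=9$ to $N=20$ we predict a further factor of $6\times10^2$, against $6\times10^5$ for the exponential law.

Our results concern the dislocation model, which we do not derive from the particle Hamiltonian. We assume that strings do not shed vacancies, that thermal dislocation pairs only renormalize $K$, $E_c$ and $D$, and that $D$ is independent of $N$, as was found for $N>5$ \cite{STRINGS}. We do not explain why the central barrier of the double well simulated in Ref.~\cite{STRINGS} exceeds $\kappa(1-\ln2)$ by about $50\%$. If the cause is a larger effective modulus, the rotation exponent of long strings should be larger in the same proportion.

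In summary, the double well of a defect string is part of an exactly solvable three-dislocation landscape. The barrier for rotation grows logarithmically with the number of defects, and the rotation rate decays as a power fixed by Young's modulus alone. Since that modulus can be tuned in colloidal monolayers, both the power law and its exponent are open to a direct test.

\newpage
\section{Supplementary Material}

We define the lattice model and prove the statements of the main text. Unless stated otherwise $\kappa>2$ is fixed. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with constants independent of $N$. We use the capacity approach to metastability \cite{BOVIER,BEGK}. Its standard low-temperature formulas do not apply directly, because the temperature is fixed and the potential is singular.

\section{Model Details}

Identify the plane with $\mathbb C$ and take indices modulo 3. Up to translation, a triple with Burgers vectors $b_j=i\omega^j$ has positions
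\begin{equation}
\label{eq:positions}
r_j=N\omega^j\left(\frac1{2\sqrt3}+i\xi_j\right),\qquad N\left(\xi_j+\tfrac12\right)\in\mathbb Z .
\end{equation}
The only other neutral triples of unit vectors have Burgers vectors $-b_j$. They are obtained by the inversion $(r,b)\to(-r,-b)$, which preserves $N$ and $F$. The state space thus consists of two copies of a cubic grid, called sheets. They are glued along the lines
\[
L_k=\{\xi_{k+1}=\tfrac12,\ \xi_{k+2}=-\tfrac12\},
\]
whose points are the strings with Burgers vectors $\pm b_k$ and $s=N\xi_k$. An edge of the grid moves one dislocation by one lattice spacing. Edges leaving $L_k$ are splitting reactions, and the two sheets correspond to the two ends that can split.

Each state has a weight $m$, and each edge $e$ carries an equilibrium flux $J(e)$, equal to the weight of either endpoint times the jump rate from it. Let $m_0=e^{-\beta F}$ with $F$ from Eq.~(\ref{eq:energy}). We assume the following, with $m_0$ evaluated at either end of an edge:
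\begin{enumerate}
\item[(i)] The ratios $m/m_0$ and $J/(Dm_0)$ lie between positive constants independent of $N$.
\item[(ii)] As the smallest distance between dislocations tends to infinity, $m/m_0\to1$ uniformly. The same holds for $J/(Dm_0)$ on edges between triples.
\item[(iii)] The weights and rates have the threefold symmetry of the lattice.
\end{enumerate}
Metropolis dynamics satisfies these conditions. They also allow any bounded correction to the energy that vanishes at large separation.

Let $d_k$ be the distance from $\xi$ to $L_k$. The separation of dislocations $k+1$ and $k+2$ is comparable to $Nd_k$, and the angular terms in Eq.~(\ref{eq:energy}) are bounded. Writing $F_*=F_{\min}+\Delta F$, a triple has $m_0=e^{-\beta F_*}w$, and
\begin{equation}
\label{eq:weights}
w\equiv e^{-\kappa(V-V_*)}\asymp(d_0d_1d_2)^{-\kappa},\qquad
m,\,J\asymp N^{-3\kappa}\prod_k\max(d_k,1/N)^{-\kappa}.
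\end{equation}
The lines are mutually perpendicular and a distance 1 apart, so $d_k+d_l\gtrsim1+|\xi|$ for $k\ne l$.

By (ii), the total weight of the two-dislocation states is a Riemann sum,
\begin{equation}
\label{eq:Z2}
\mathcal Z_2=[1+o(1)]\,\frac{3\sqrt3}{2}\,N e^{-\beta F_{\min}}\int e^{-\kappa u(x)}dx\asymp N^{1-2\kappa}.
\end{equation}
Let $T_k(\ell,M)$ be the set of states with $Nd_k\le\ell$ and $|\xi_k|\le M$. Summing Eq.~(\ref{eq:weights}) over the states outside these three sets gives a weight $\lesssim N^{1-2\kappa}(\ell^{2-\kappa}+M^{1-2\kappa})$. Hence the partition function satisfies $\mathcal Z\asymp N^{1-2\kappa}$, the fraction $\chi=\mathcal Z_2/\mathcal Z$ is bounded below, and the equilibrium distribution concentrates on the $T_k$ for large $\ell$ and $M$.

\section{Dislocation interaction}

Inverting Eq.~(\ref{eq:coords}) gives $2\sqrt3\,\xi_j=x-iW\omega^j+i\bar W\omega^{-j}$. It follows that
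\begin{equation}
\label{eq:metric}
\sum_jd\xi_j^2=\tfrac14dx^2+\tfrac12|dW|^2,\qquad
\Delta_j\equiv r_{j+1}-r_j=\frac N2e^{5\pi i/6}\omega^j\,(Z-\omega^{j+2}W).
\end{equation}
Since ${\bf b}_j\cdot{\bf b}_{j+1}=-1/2$, the pair $(j,j+1)$ contributes to $\beta F/\kappa$ the amount
\[
\ln|\Delta_j|-\frac12+{\rm Re}\left[\frac{\Delta_j}{\bar\Delta_j}\,\bar b_j\bar b_{j+1}\right]
=\ln\frac N2+\ln|Z-\omega^kW|-\frac12+{\rm Re}\,\frac{Z-\omega^kW}{\bar Z-\omega^{-k}\bar W},
\]
where $k=j+2$. Bringing the three fractions to a common denominator, we find
\[
\prod_k(Z-\omega^kW)=Z^3-W^3,\qquad
\sum_k\frac{Z-\omega^kW}{\bar Z-\omega^{-k}\bar W}=\frac{3\bar Z\,(|Z|^2-|W|^2)}{\bar Z^3-\bar W^3}.
\]
This proves Eq.~(\ref{eq:landscape}).

\section{Saddle point}

Put $\phi=\arg Z\in(-\pi/2,\pi/2)$ and $\zeta=W/Z$. Then
\begin{equation}
\label{eq:Vzeta}
V=-3\ln\cos\phi+\ln|1-\zeta^3|+3(1-|\zeta|^2)\,{\rm Re}\,\frac{e^{2i\phi}}{1-\bar\zeta^3}.
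\end{equation}
The surface $\Sigma$ on which $\zeta^3$ is real and nonpositive divides space into three sectors, each containing one line $L_k$. Every rotation must cross it.

\emph{Lower bound.} On $\Sigma$ write $\zeta^3=-r^3$. Then
\[
V=\ln(1+r^3)-3\ln\cos\phi+3p\cos2\phi,\qquad p=\frac{1-r^2}{1+r^3}\le1 .
\]
If $p>1/4$, the last two terms are smallest at $\cos^2\phi=1/(4p)$, where their sum is $\frac32(1+\ln4p)-3p$. This is concave in $p$. It equals $3/4$ at $p=1/4$ and $3\ln2-3/2\approx0.579$ at $p=1$, so $V>V_*$.

If $p\le1/4$, the minimum over $\phi$ is attained only at $\phi=0$. There $V=V_0(r)=\ln(1+r^3)+3p$, with
\[
V_0'(r)=\frac{3r(1+r)(r^3-2)}{(1+r^3)^2}.
\]
Thus $V\ge V_0(c)=V_*$ on $\Sigma$, with equality only at $\phi=0$, $\zeta^3=-2$.

\emph{An optimal path.} Take $\phi=0$ and $\zeta^3=1-3e^{i\alpha}\cos\alpha$ for $-\pi/2<\alpha<\pi/2$. The point $\zeta^3$ circles the origin once, from $1$ through $-2$ back to $1$, so the path joins two different lines. With $v=3\cos^2\alpha$ we have $|\zeta|^6=1+v$ and ${\rm Re}\,(1-\bar\zeta^3)^{-1}=1/3$. Hence
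\[
V=\tfrac12\ln(3v)+1-(1+v)^{1/3}.
\]
This increases with $v$ whenever $(1+v)^{2/3}>2v/3$. That inequality holds at $v=0$ and $v=3$, and therefore in between by concavity. The maximum along the path is thus $V_*$, reached at $v=3$. Inserting $V_*$ in Eq.~(\ref{eq:landscape}) and subtracting $\beta F_{\min}$ gives Eq.~(\ref{eq:barrier}).

For comparison, the straight slip is $\xi=(\tau-\frac12,-\frac12,\frac12)$ with $0<\tau<1$. Along it $V=\ln[8\tau(1-\tau)]$, whose maximum is $\ln2$.

\emph{Hessian.} Setting $\zeta=-re^{i\theta}$ in Eq.~(\ref{eq:Vzeta}) gives, to second order,
\begin{equation}
\label{eq:quadratic}
V-V_*=(1+c)(r-c)^2+\tfrac32\phi^2-\theta^2+(c^2-1)(2\phi^2+4\phi\theta+\theta^2).
\end{equation}
By Eq.~(\ref{eq:metric}), orthonormal coordinates at the saddle are $(r-c)/\sqrt2$, $\phi/2$ and $c(\theta+\phi)/\sqrt2$. In these coordinates the Hessian is
\[
H=\begin{pmatrix}4(1+c)&0&0\\0&12-8c^2&4\sqrt2\,c\\0&4\sqrt2\,c&4-4c\end{pmatrix},\qquad
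\det H=-64(c^2-1)(7+4c).
\]
It has a single negative eigenvalue $-\mu$, where
\[
\mu=4c^2+2c-8+\sqrt{(4+2c-4c^2)^2+32c^2}\approx7.999 .
\]

\section{Rotation rate}

We count a rotation whenever the chain arrives on a line different from the one it last visited. Let $\mathcal E_N(f)=\sum_eJ(e)(\nabla_ef)^2$, where $\nabla_ef$ is the difference of $f$ across $e$. Among functions equal to 1 on $L_0$ and to 0 on $L_1\cup L_2$, the minimizer of $\mathcal E_N$ is the probability of reaching $L_0$ first. The minimum ${\rm cap}_N$, divided by $\mathcal Z$, is the equilibrium flux of excursions from $L_0$ that end on another line \cite{BOVIER}. Therefore, exactly,
\begin{equation}
\label{eq:cap}
k_{\rm rot}=3\,{\rm cap}_N/\mathcal Z .
\end{equation}

\emph{The continuum problem.} For $a=(a_0,a_1,a_2)$, let $Q(a)$ be the infimum of the energy $\int w|\nabla f|^2d^3\xi$ over bounded functions $f$, locally in $H^1$ away from the lines, that equal $a_k$ on $L_k$. Thus $C=Q(1,0,0)$. The boundary condition has the following meaning. By Eq.~(\ref{eq:weights}), a function of finite energy has a limit along almost every ray perpendicular to $L_k$, and we require this limit to be $a_k$. At distance $\rho$ along such a ray, the Cauchy--Schwarz inequality gives
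\begin{equation}
\label{eq:hardy}
|f(\rho)-a_k|^2\le\frac{\rho^\kappa}{\kappa}\int_0^\rho|f'(\sigma)|^2\sigma^{1-\kappa}d\sigma .
\end{equation}

Fix a smooth function $g_a$ with bounded gradient that equals $a_k$ for $d_k\le1/4$ and vanishes where all $d_k\ge1/3$. It has finite energy, so $C<\infty$. Also $C>0$. Indeed, by Eq.~(\ref{eq:hardy}) a small energy forces $f$ to be close to $a_k$ in mean on a bounded shell around each line. The Poincar\'e inequality on a connected region containing two shells then forces these means to be close to each other.

The infimum is unchanged if $f-g_a$ is required to be smooth with compact support away from the lines. To see this, note that Eq.~(\ref{eq:hardy}) implies
\[
\delta^{-2}\int_{\delta<d_k<2\delta}w\,(f-a_k)^2\lesssim\int_{d_k<2\delta}w|\nabla f|^2\longrightarrow0\qquad(\delta\to0).
\]
So $f$ can be made equal to $a_k$ for $d_k<\delta$ at vanishing cost. The function $f-g_a$ is then bounded and supported where $w$ is integrable. It can be cut off at large $|\xi|$ and mollified, again at vanishing cost.

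\emph{Upper bound.} Sample such a smooth $f$ on both sheets. The gradient vanishes within $\delta N$ lattice spacings of the lines, so (ii) applies to every edge that contributes. The Riemann sums converge, with tails controlled by Eq.~(\ref{eq:weights}), and
\begin{equation}
\label{eq:upper}
\frac{\mathcal E_N(f)}{2DNe^{-\beta F_*}}\longrightarrow\int w|\nabla f|^2d^3\xi .
\end{equation}

\emph{Lower bound.} Let $f_N$ be uniformly bounded, and let $f_N\to a_k$ uniformly on bounded parts of each $L_k$. We claim that
\begin{equation}
\label{eq:lower}
\liminf_{N\to\infty}\frac{\mathcal E_N(f_N)}{2DNe^{-\beta F_*}}\ge Q(a).
\end{equation}
We may pass to a subsequence on which the ratio converges to a finite lower limit. On each sheet, a further subsequence of the trilinear interpolants converges to some $f$, weakly in $H^1$ and strongly in $L^2$ on compact sets away from the lines. By (ii) and lower semicontinuity, that sheet contributes at least $\frac12\int w|\nabla f|^2$ to the left side. It remains to show that $f=a_k$ on $L_k$.

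Work in a lattice plane perpendicular to $L_k$, which meets it at the site $o$. Join $o$ to each of the $8r$ sites $v$ on the square of half-width $r\le N/8$ around it, by a staircase path that follows the straight segment. An edge at lattice distance $\ell_e$ from $o$ lies on $O(r/(1+\ell_e))$ of these paths. The Cauchy--Schwarz inequality gives
\[
|f_N(v)-f_N(o)|^2\lesssim r^\kappa\sum_{e\in{\rm path}}(1+\ell_e)^{1-\kappa}(\nabla_ef_N)^2 .
\]
Averaging over $v$, we obtain
\[
\frac1{8r}\sum_v|f_N(v)-f_N(o)|^2\lesssim r^\kappa\sum_e(1+\ell_e)^{-\kappa}(\nabla_ef_N)^2 ,
\]
where the last sum runs over the edges inside the square. For $|\xi_k|\le M$ we have $J(e)\gtrsim N^{-2\kappa}(1+\ell_e)^{-\kappa}$, while $\mathcal E_N(f_N)\lesssim N^{1-3\kappa}$. The average of the right side over the $\asymp N$ planes with $|\xi_k|\le M$ is therefore $O((r/N)^\kappa)$. In the limit, the mean of $(f-a_k)^2$ over a shell at distance of order $\delta$ from $L_k$ is $O(\delta^\kappa)$. The limits of $f$ along rays thus equal $a_k$, which proves Eq.~(\ref{eq:lower}).

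Equations (\ref{eq:upper}) and (\ref{eq:lower}) give ${\rm cap}_N=[1+o(1)]\,2DNe^{-\beta F_*}C$. Insert this, $\mathcal Z=\mathcal Z_2/\chi$ and Eq.~(\ref{eq:Z2}) into Eq.~(\ref{eq:cap}). The explicit factors of $N$ cancel, leaving $k_{\rm rot}=[1+o(1)]\,\chi DAe^{-\beta\Delta F}$. This is Eq.~(\ref{eq:rate}).

\section{Statistics of rotations}

Define the orientation of a state as the index of the nearest line. We determine its equilibrium dynamics from the resolvent, an approach used for metastable processes in Ref.~\cite{RESOLVENT}. Let $\mathcal L$ be the generator of the chain and $\langle\cdot\rangle$ the equilibrium average. Let $G$ take the value $a_k$ on states of orientation $k$, where $\sum_ka_k=0$. For $\lambda>0$,
\begin{equation}
\label{eq:resolvent}
\left\langle G\,(\lambda-\mathcal L/k_{\rm rot})^{-1}G\right\rangle=\max_f\left[2\langle Gf\rangle-\lambda\langle f^2\rangle-\frac{\mathcal E_N(f)}{\mathcal Zk_{\rm rot}}\right].
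\end{equation}
The maximizer $f_N$ is bounded by $\max_k|a_k|/\lambda$. Comparison with $f=0$ gives $\mathcal E_N(f_N)/\mathcal Z\lesssim k_{\rm rot}\lesssim N^{-\kappa}$.

Any two states of $T_k(\ell,M)$ are joined within that set by $O(N)$ edges, each with $J/\mathcal Z\gtrsim1/N$. By the Cauchy--Schwarz inequality, the squared variation of $f_N$ on $T_k$ is $O(N^{2-\kappa})$, which tends to zero. Along subsequences, $f_N$ therefore converges to a constant $a_k'$ on each $T_k$.

The quadratic form $Q$ is cyclically symmetric and vanishes on constants, so $Q(a')=\frac C2\sum_{k<l}(a'_k-a'_l)^2$. Now use the concentration of the equilibrium distribution on the $T_k$, with Eq.~(\ref{eq:lower}) for one inequality and Eq.~(\ref{eq:upper}) for the other. The right side of Eq.~(\ref{eq:resolvent}) converges to
\[
\max_{a'}\left[\frac13\sum_k(2a_ka'_k-\lambda a_k'^2)-\frac16\sum_{k<l}(a'_k-a'_l)^2\right]=\frac{\frac13\sum_ka_k^2}{\lambda+3/2}.
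\]
The spectral measure of $G$ for $-\mathcal L/k_{\rm rot}$ thus converges to a point mass at $3/2$. Hence $e^{t\mathcal L/k_{\rm rot}}G-e^{-3t/2}G\to0$ in mean square. Applying the Markov property repeatedly, we find that all multi-time distributions of the orientation converge. Their limit is the three-state chain with rate $1/2$ for each jump, in time units of $1/k_{\rm rot}$.

\section{Stiff crystals}

We now let $\kappa\to\infty$ in Eq.~(\ref{eq:amplitude}), adapting the capacity estimate of Ref.~\cite{BEGK}. The sector containing $L_0$ has two saddles on its boundary. Near each, let $\eta$ be the unstable coordinate and $y$ the two stable coordinates of $H$. Below, $\epsilon$ denotes positive constants independent of $\kappa$.

For an upper bound on $C$, take the indicator function of this sector and smooth it across a thin layer around $\Sigma$. Near the two saddles, replace it by the error-function profile with $|\partial_\eta f|=(\kappa\mu/2\pi)^{1/2}e^{-\kappa\mu\eta^2/2}$, using a fixed cutoff to match the two. By Laplace's method each saddle contributes
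\begin{equation}
\label{eq:onesaddle}
[1+o(1)]\left(\frac{2\pi}{\kappa}\right)^{1/2}\frac{\mu}{\sqrt{|\det H|}}.
\end{equation}
All other contributions are exponentially small. Away from the saddles the layer has $V\ge V_*+\epsilon$, and $w\lesssim(1+|\xi|)^{-3\kappa}$ is integrable on it. In the matching region the two prescriptions differ by at most $e^{-\kappa\mu\eta^2/2}$, except in the layer and in the wedge between $\Sigma$ and $\eta=0$. In that wedge $V\ge V_*+\epsilon$ as well, because the form (\ref{eq:quadratic}) is positive on both planes $\theta=0$ and $\eta=0$ and is concave in $\eta$.

For a lower bound, take a small box around each saddle whose two end faces, normal to $\eta$, lie in $V<V_*-\epsilon$. The optimal path connects the two faces to the two adjacent lines through $V<V_*-\epsilon$. Each face therefore has a fixed bounded connected neighborhood in that region which includes a piece of tube around its line. On this neighborhood $w\ge e^{(\kappa-2)\epsilon}\,w|_{\kappa=2}$. Apply Eq.~(\ref{eq:hardy}) with $\kappa=2$, and then the Poincar\'e and trace inequalities. They show that a near-minimizer equals its boundary value on each face, up to an exponentially small mean-square error.

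Let $\Delta f(y)$ be the difference of $f$ between the two faces. The Cauchy--Schwarz inequality along $\eta$ bounds the energy in the box from below by
\[
\int d^2y\;(\Delta f)^2\left[\int w^{-1}d\eta\right]^{-1}.
\]
Since $|\Delta f|=1$ up to the error above, Laplace's method again gives Eq.~(\ref{eq:onesaddle}).

Thus $C$ is asymptotic to twice Eq.~(\ref{eq:onesaddle}). Because $u''(\pm1)=1$, we also have $\int e^{-\kappa u}dx\sim2(2\pi/\kappa)^{1/2}$. Therefore
\begin{equation}
\label{eq:Ainf}
A(\infty)=\frac{4\mu}{\sqrt{3|\det H|}}=\frac{\mu}{2\sqrt{3(c^2-1)(7+4c)}}\approx0.868 .
\end{equation}
At $\kappa=8$ this number is only an estimate of $A$. The exponent in Eq.~(\ref{eq:rate}) does not rely on this limit.

\section{Additional dislocations}

Finally, allow up to $n$ unit dislocations at mutual distances of at least 1, with $n$ fixed. Allow any local moves that conserve $N$ and neutrality and change the tensor $P=\sum_i{\bf b}_i\otimes{\bf r}_i$ by a bounded amount. We show that every rotation passes through a state with $\beta F\ge3\kappa\ln N-O(1)$, so that the barrier is at least $\kappa\ln N-O(1)$. The argument is an elementary form of the scale decomposition used for vortex energies \cite{BALLS}.

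At scale $\ell$, group into clusters the dislocations that are connected by steps no longer than $\ell$. Let $S(\ell)$ be the sum of the squared total Burgers vectors of the clusters. The scale at which $i$ and $j$ join lies between $r_{ij}/n$ and $r_{ij}$. By neutrality, $S(\ell)=-2\sum{\bf b}_i\cdot{\bf b}_j$, summed over pairs $i<j$ in different clusters. Equation~(\ref{eq:energy}) then gives
\begin{equation}
\label{eq:scales}
\beta F=\kappa\int_1^\infty S(\ell)\,\frac{d\ell}{\ell}+O(1).
\end{equation}

Strings of orientation $k$ have $P$ in the set $\Lambda_k=\{{\bf b}_k\otimes{\bf R}:{\bf R}\times{\bf b}_k=\sqrt3N/2\}$. Contracting with the unit normal of ${\bf b}_l$ shows that $\Lambda_k$ and $\Lambda_l$ are at least $3N/4$ apart. For large $N$, every rotation therefore includes a state whose $P$ is at least $N/4$ away from all three sets.

Suppose that this state has $S(\ell)\le2$ at some scale $\ell$. Then either all clusters are neutral, or exactly two are charged, with Burgers vectors $\pm{\bf b}_k$. In both cases $P={\bf b}_k\otimes{\bf R}+O(n^2\ell)$ for some $k$ and ${\bf R}$. Conservation of $N$ then places $P$ within $O(n^2\ell)$ of $\Lambda_k$, which forces $\ell\gtrsim N/n^2$. As $S$ is an integer, $S(\ell)\ge3$ at all smaller scales, and Eq.~(\ref{eq:scales}) gives the claim. This bound concerns the barrier only. The rate law (\ref{eq:rate}) has been proved for the model with two or three dislocations.

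\end{document}
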